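# Hilbert Irreducibility above periodic points and fractional powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Hilbert irreducibility theorems for specializations of unbounded degree. Zannier conjectured that a cover of an abelian variety is an isogeny as soon as a dense set of torsion points lifts over the torsion field. We prove the corresponding statement, in any dimension, for the periodic points of every polarized dynamical system which lifts a Frobenius map (Thm. 1). It follows that the fibers of a general cover are irreducible over the field of *all* periodic points, outside finitely many periodic subvarieties (Thm. 2). No group structure is needed; for instance the result applies to $t^2+c$, $c\in\mathbb Z$. We also prove irreducibility above the fractional powers $\xi^s$ of a point of a torus, when $|s|$ and the denominator of $s$ are large, with no dominant root assumption (Thm. 3).

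## §1. Introduction.

Throughout, $k$ is a number field and varieties are geometrically irreducible. A *cover* is a dominant rational map $\pi:Y\to X$ of finite degree. We call $\pi$ a *factor* of a cover $\rho$ if $\rho=\pi\circ\eta$ for some cover $\eta$.

In [Z], Zannier studied covers of tori and of powers of an elliptic curve which satisfy his condition (PB): the pull-back by every multiplication map is irreducible. He proved that the fibers are $k$-irreducible above a coset of finite index of any Zariski-dense cyclic group. This was extended to all abelian varieties in [CDJLZ]. In December 2026 proofs of Vojta's conjecture for points of bounded degree were announced ([O]; see also [T, §1.4]). For tori and abelian varieties they replace the coset by the complement of a finite set.

These announcements, which we do not use, leave aside points of *unbounded degree*. Such points are the basis of the method of [Z]. Its starting point is the theorem of [DZ] that a cover of a torus is birational to an isogeny if a dense set of torsion points lifts over the cyclotomic closure $k^c$ of $k$. The Conjecture in [Z, §2] asks for the same with abelian varieties and their torsion fields.

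The proof in [DZ] rests on Loxton's theorem on sums of roots of unity. Our main purpose is to show that the phenomenon needs neither roots of unity nor a group. Both of our arguments have the following shape.

*(A) Find a Galois automorphism whose local behaviour is the same at all the places above a given prime.*

*(B) Show that this is incompatible with the height of the lifted points, unless the cover is special.*

**Definition 1.** An endomorphism $\varphi$ of a projective variety $X/k$ is a *lift of Frobenius* if there is a finite place $v$, with local ring $\mathcal O_v\subset k$ and residue field $\mathbb F_q$, such that:

- $\varphi$ extends to a flat projective model $\mathcal X/\mathcal O_v$ of $X$;
- $\varphi^*\mathcal L\cong\mathcal L^{\otimes e}$ for an ample line bundle $\mathcal L$ on $\mathcal X$ and some $e\ge2$;
- on the special fiber, some iterate of $\varphi$ is a power of the $q$-Frobenius.

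We write $\mathrm{Per}$ for the set of periodic points in $X(\bar k)$, and $k(\mathrm{Per})$ for the field they generate.

Examples are all the maps $(x_0^q+pG_0:\dots:x_r^q+pG_r)$ of $\mathbb P^r$, where $q$ is a power of the prime $p$ and the $G_i$ are arbitrary integral forms of degree $q$. Another is $\varphi(t)=t^2+c$, with $c$ integral at some place above $2$: here $\varphi^n(t)\equiv t^{2^n}+\varphi^n(0)$, and $0$ is periodic modulo $v$.

**Definition 2.** A cover $\rho:Z\to X$ over $\bar k$ is a *$\varphi$-isogeny* if $\rho\circ\psi=\varphi^m\circ\rho$ for some $m\geq 1$ and some dominant rational map $\psi:Z\to Z$. A cover $\pi:Y\to X$ satisfies $(\mathrm{PB}_\varphi)$ if $\bar k(Y)\otimes_{\bar k(X)}\bar k(Z)$ is a field for every $\varphi$-isogeny $Z\to X$.

**Remark.** Let $X$ be smooth, and call a prime divisor *postcritical* if some iterate of $\varphi$ is branched above it. By Proposition 2.2, a $\varphi$-isogeny is branched only above postcritical divisors. So for a power map of a torus we recover the isogenies and (PB). In general, $(\mathrm{PB}_\varphi)$ holds if the monodromy group of $\pi$ is generated by inertia groups above non-postcritical divisors, for then the Galois closures of $\pi$ and $\rho$ meet trivially.

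**Theorem 1.** *Let $\varphi:X\to X$ be a lift of Frobenius and $\pi:Y\to X$ a cover over $k$. If $\pi(Y(k(\mathrm{Per})))\cap\mathrm{Per}$ is Zariski-dense in $X$, then $\pi$ is a factor of a $\varphi$-isogeny.*

**Theorem 2.** *Let $\varphi:X\to X$ be a lift of Frobenius and $\pi:Y\to X$ a cover over $k$ satisfying $(\mathrm{PB}_\varphi)$. There is a finite union $\mathcal E$ of proper periodic subvarieties such that, for every periodic $x\notin\mathcal E$, the fiber $\pi^{-1}(x)$ consists of $\deg\pi$ points conjugate over $k(\mathrm{Per})$.*

For quadratic polynomials the condition becomes completely explicit.

**Corollary.** *Let $\varphi(t)=t^2+c$, where $c\in k\setminus\{0,-2\}$ is integral at some place above $2$. Let $f\in k[t,y]$ be such that $f(\varphi^n(t),y)$ is irreducible in $\bar k(t)[y]$ for all $n\ge0$. Then $f(x,y)$ is irreducible over $k(\mathrm{Per})$ for all but finitely many periodic points $x$.*

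Up to enlarging $k$ the hypothesis on $f$ is necessary, because every periodic point is the image under $\varphi^n$ of a periodic point.

Our last result returns to cyclic subgroups of tori, but with rational exponents. For $\xi=(\xi_1,\dots,\xi_r)\in\mathbb G_m^r(k)$ and $s\in\mathbb Q$, a *determination of $\xi^s$* is any point $x$ with $x^N=\xi^{Ns}$ for some $N\geq1$ such that $Ns\in\mathbb Z$. Let $k_\xi$ be the field generated over $k^c$ by the roots of all orders of $\xi_1,\dots,\xi_r$.

**Theorem 3.** *Suppose that no nontrivial monomial in $\xi_1,\dots,\xi_r$ is a unit of $\mathcal O_k$. Let $\pi:Y\to\mathbb G_m^r$ be a cover over $k$ satisfying (PB). There is a number $C$ such that, if $|s|$ and the denominator of $s$ both exceed $C$, then $\pi^{-1}(x)$ is irreducible over $k_\xi$ for every determination $x$ of $\xi^s$.*

Here both the height and the degree of $x$ are unbounded.

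In §2 we collect the facts on periodic points and $\varphi$-isogenies. In §3 we prove a lifting theorem for Frobenius and deduce Theorems 1 and 2. In §4 we prove Theorem 3.

**Further remarks and examples.** Take the cover $y^2=1+x_1+x_2$ of the example-problem in [Z]. Theorem 3 says that
$$1+(2+i)^s+(2-i)^s$$
is not a square in the field generated by all the radicals of $2+i$ and $2-i$, once $|s|$ and the denominator of $s$ are large. There is no dominant root, so the method of [CZ] does not apply even for integral $s$. Theorem 2, applied on $\mathbb P^1\times\mathbb P^1$, says that the pairs of periodic points of $t^2+1$ for which $1+x_1+x_2$ is a square in $\mathbb Q(\mathrm{Per})$ lie on finitely many curves. Note that we need to know nothing about the factorization of $\varphi^n(t)-t$.

We should say what is not proved.

- Theorem 1 covers neither arbitrary endomorphisms nor strictly preperiodic points. In particular it does not give the Conjecture of [Z]. For tori it recovers the theorem of [DZ] only for roots of unity of order prime to a fixed $p$.
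- Theorem 3 leaves out units and bounded $s$. On the other hand, some condition on the denominator is needed, since every rational number is a square in $k^c$.

As to earlier ideas, the use of a Frobenius element common to all places above a prime goes back to Amoroso and Dvornicich [AD]. Ferraguti and Pagano [FP] set such congruences against Yuan's equidistribution theorem, to bound canonical heights from below on abelian extensions. For lifts of Frobenius, *subvarieties* with dense periodic points were described by Medvedev and Scanlon [MS] and by Xie [X], and Lemma 2.1 is known from that context. The new step, which reaches *covers*, is Theorem 3.1. Ultrapowers were brought into Hilbert's theorem by Gilmore and Robinson [GR]. The proof of Theorem 3 is in the spirit of Runge's method.

## §2. Periodic points and $\varphi$-isogenies.

In Theorems 1 and 2 we may enlarge $k$ and replace $\varphi$ by an iterate. Choosing a place of suitable residue degree, **we assume that $\varphi$ reduces exactly to the $q$-Frobenius**. We put $L=k(\mathrm{Per})$, a Galois extension of $k$, and fix a uniformizer $\varpi$ of $\mathcal O_v$.

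**Lemma 2.1.** *The extension $L/k$ is unramified at $v$. All places of $L$ above $v$ have the same Frobenius element $\sigma$, and $\sigma(x)=\varphi(x)$ for $x\in\mathrm{Per}$.*

*Proof.* Fix a place of $\bar k$ above $v$. We claim that two periodic points $x,x'$ with the same reduction are equal. View them as points with values in a discrete valuation ring with maximal ideal $\mathfrak m$. Let $A$ be the local ring of $\mathcal X$ at their common reduction. For $g\in A$ we have $\varphi^*g\in g^q+\varpi A$. So if $g(x)\equiv g(x')\pmod{\mathfrak m^i}$ for all $g\in A$, where $i\ge1$, then $g(\varphi x)\equiv g(\varphi x')\pmod{\mathfrak m^{i+1}}$ for all $g\in A$. Iterating over multiples of a common period proves the claim.

Let $\tau$ be any element of the decomposition group inducing the $q$-th power on the residue field. Then $\tau(x)$ and $\varphi(x)$ are periodic and have the same reduction, so they are equal. Thus $\tau|_L$ depends neither on $\tau$ nor on the place. ∎

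Call a cover of $X$ *stable* if its pull-back by some $\varphi^m$, $m\ge1$, is irreducible and birational to it over $X$.

**Proposition 2.2.** *(i) Every $\varphi$-isogeny $\rho$ is a factor of $\varphi^n\circ\rho'$, for some $n$ and some stable cover $\rho'$.*

*(ii) If $X$ is smooth, every branch divisor of $\rho$ is postcritical.*

*(iii) For the map $t^2+c$ of $\mathbb P^1$, with $c\ne0,-2$, every stable cover has degree $1$.*

*Proof.* (i) Let $F=\bar k(X)\subset E=\bar k(Z)$. The endomorphism $\alpha=\psi^*$ of $E$ restricts to $(\varphi^m)^*$ on $F$. The fields $E_j=F\cdot\alpha^j(E)$ decrease and are finite over $F$. So for some $j$ we have $E_j=E_{j+1}=F\cdot\alpha(E_j)$. Since $[\alpha E_j:\alpha F]=[E_j:F]$, the natural map $F\otimes_{\alpha F}\alpha E_j\to E_j$ is an isomorphism. Hence $E_j$ defines a stable cover $\rho'$. The embedding $\alpha^j:E\to E_j$ exhibits $\rho$ as a factor of $\varphi^{mj}\circ\rho'$.

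(ii) Suppose that a branch divisor $D$ of $\rho$ is not postcritical. By (i), $D=\varphi^n(D')$ for a branch divisor $D'$ of $\rho'$, and $D'$ is not postcritical either. For each $j$ the divisor $(\varphi^{mj})^*D'$ is then reduced. Its components are branch divisors of the pull-back of $\rho'$, hence of $\rho'$ itself. But its $\mathcal L$-degree $e^{mj}\deg D'$ is unbounded, a contradiction.

(iii) Write $\varphi=t^2+c$, and take a cover of degree $>1$ which is stable under $g=\varphi^m$. Let $\epsilon(t)$ be the order of its local monodromy at $t$. Then
$$\epsilon(t)=\epsilon(g(t))/\gcd\big(\epsilon(g(t)),\deg_t g\big),$$
and likewise for the iterates of $g$. The finite set $B=\{t\in\mathbb A^1:\epsilon(t)>1\}$ is nonempty and $g(B)\subset B$. After replacing $g$ by an iterate, there is $b\in B$ with $g(b)=b$.

All local degrees of $g$ are powers of $2$. If $\epsilon(b)$ were odd, $B$ would contain the whole backward orbit of $b$ under $g$, which is infinite because $c\neq0$. So $\epsilon(b)$ is even, and the formula gives $\deg_bg=1$.

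Let $S_n$ be the set of simple roots of $\varphi^n(t)=b$. Then $b\in S_{mn}\subset B$ for all $n$, and $S_{n+1}=\varphi^{-1}(S_n\setminus\{c\})$. Hence no $S_n$ is empty, and $|S_{n+1}|=2|S_n\setminus\{c\}|$. If some $|S_n|$ were at least $4$, these cardinalities would tend to infinity. So $|S_n|=2$ and $c\in S_n$ for all $n\ge1$. Then $S_1=\{c,-c\}$ and $c\in S_2=\varphi^{-1}(-c)$. This gives $c^2+2c=0$, which was excluded. ∎

By (i) and (iii), the Corollary follows from Theorem 2.

## §3. A lifting theorem for Frobenius, and proofs of Theorems 1 and 2.

A sequence of points of a variety is *generic* if each proper closed subset contains only finitely many of its terms. Every Zariski-dense set of algebraic points contains a generic sequence. We shall use the following result.

**Theorem [Y]** ([Y, Thm. 3.1], with the description of the limit measure in [CL]). *Let $W$ be a projective variety over a number field $k'$, with an ample line bundle carrying a semipositive adelic metric for which $W$ has height $0$. Let $(z_n)$ be a generic sequence of points of height $0$, and let $v'$ be a finite place. Suppose that the metric at $v'$ comes from an ample line bundle on a normal projective model. Then the uniform measures on the Galois orbits of the $z_n$ converge weakly on the Berkovich space of $W$ over $k'_{v'}$. The limit gives positive mass to the point attached to each component of the special fiber.*

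Fix a generic sequence $(x_n)$ in $\mathrm{Per}$ and a nonprincipal ultrafilter on $\mathbb N$. Let ${}^*L$ be the corresponding ultrapower of $L$, on which $\sigma$ acts termwise. The class of $(x_n)$ is a generic point of $X$, so it embeds $F=k(X)$ in ${}^*L$. By Lemma 2.1, $\sigma$ restricts to $\varphi^*$ on $F$. In particular $F$ is finite over $\sigma F$. Put
$$M=\{a\in{}^*L:\ a\text{ is algebraic over }F\},\qquad F_\infty=\bigcup_{j\ge0}\sigma^{-j}F\subset M.$$
Then $\sigma$ is an automorphism of both $M$ and $F_\infty$.

The components of the special fiber of the normalization of $\mathcal X$ define finitely many absolute values on $F$ extending $|\cdot|_v$. Let $V$ be the set of *all* their extensions to $M$.

**Lemma 3.1.** *Let $w\in V$. Then:*

*(i) $|M^\times|_w=|k^\times|_v$;*

*(ii) $|\sigma a-a^q|_w<1$ for every $a\in M$ with $|a|_w\le1$.*

*Proof.* Let $b_1,\dots,b_h\in M^\times$ be represented by sequences $(b_{i,n})_n$. We claim that for all $n$ in some set of the ultrafilter there is a place $w_n$ of $L$ above $v$ with
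$$|b_{i,n}|_{w_n}=|b_i|_w\qquad(i=1,\dots,h).\tag{3.1}$$

Let $E=F(b_1,\dots,b_h)$, and let $k'\subset L$ be the algebraic closure of $k$ in $E$. Let $W$ and $\mathcal W$ be the normalizations of $X$ and $\mathcal X$ in $E$. Then $W$ is a variety over $k'$. The restriction of $w$ to $E$ corresponds to a component of the fiber of $\mathcal W$ above a place $v'\mid v$ of $k'$. The inclusion $E\subset{}^*L$ gives, for $n$ in a set of the ultrafilter, points $z_n\in W(L)$ above $x_n$ with $b_i(z_n)=b_{i,n}$. They form a generic sequence.

Give $\mathcal L|_X$ the canonical adelic metric of $\varphi$ [Zh]. It is semipositive, it is the model metric at $v$, and it gives height $0$ to $X$ and to the periodic points. Since $\mathcal W\to\mathcal X$ is finite, its pull-back to $W$ satisfies the assumptions of Theorem [Y].

For $\varepsilon>0$, the conditions $\big||b_i|-|b_i|_w\big|<\varepsilon$ define an open neighborhood of the Berkovich point attached to $w$. By Theorem [Y] it meets the orbit of $z_n$ for all large $n$. This gives (3.1) up to an error $\varepsilon$. But $L$ is unramified at $v$, so the left side of (3.1) lies in the discrete closed subset $|k^\times|_v$ of $\mathbb R_{>0}$. Hence so does the right side, which proves (i). For small $\varepsilon$ the two sides are then equal, which proves the claim.

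For (ii) we may assume that $a$ and $b=\sigma a-a^q$ are nonzero. Apply (3.1) to them. For suitable $n$ and $w_n$ we get $|a_n|_{w_n}\le1$ and $|b|_w=|\sigma a_n-a_n^q|_{w_n}$. The last number is $<1$, because $\sigma$ is the Frobenius at $w_n$, *whichever place $w_n$ is*. ∎

**Theorem 3.1.** *If $E\subset M$ is a finite extension of $F_\infty$, then $\sigma E\subset E$.*

*Proof.* Let $w\in V$. By Lemma 3.1(ii), $\sigma$ preserves the elements of absolute value $1$. By (i), each element of $M^\times$ is such an element times a power of $\varpi$. So $\sigma$ is an isometry for $w$. Consequently the restriction of $w$ to $F_\infty$ is determined by its restriction to $F$, and there are only finitely many such restrictions.

The ring
$$R=\{a\in F_\infty:\ |a|_w\le1\text{ for all }w\in V\}$$
is therefore a semilocal principal ideal domain, with fraction field $F_\infty$ and radical $\varpi R$. Also, $\sigma$ is an automorphism of $R$ which induces the $q$-th power on $R/\varpi R$. Hence *the residue fields of $R$ are perfect*.

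Put $E'=E\cdot\sigma E$. Let $O$ and $O'$ be the integral closures of $R$ in $E$ and $E'$. They are finite over $R$, and their maximal ideals all come from elements of $V$. By Lemma 3.1(i) all ramification indices equal $1$. The residue fields being perfect, $O$, $\sigma O$ and $O'$ are étale over $R$.

Then $O\otimes_R\sigma O$ is finite étale over $R$, so it is a product of normal domains. Its image in $E'$ is one of these domains and has fraction field $E'$. So this image is $O'$; that is,
$$O'=O\cdot\sigma O.$$

For $a\in O$, Lemma 3.1(ii) shows that $\sigma a-a^q$ lies in every maximal ideal of $O'$, hence in $\varpi O'$. It follows that $O'=O+\varpi O'$. Nakayama's lemma gives $O'=O$, so $E'=E$. ∎

**Corollary 3.2.** *Every finite extension of $F$ inside $M$ is contained in the function field $k_1(Z)$ of a $\varphi$-isogeny $Z\to X$, defined over a finite extension $k_1$ of $k$.*

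*Proof.* Write the extension as $F(\theta)$. By Theorem 3.1, $\sigma\theta\in F_\infty(\theta)$. So $\sigma\theta\in E_1:=(\sigma^{-j}F)(\theta)$ for some $j\geq0$. This field is finite over $F$ and satisfies $\sigma E_1\subset E_1$. Let $k_1$ be the algebraic closure of $k$ in $E_1$, and write $E_1=k_1(Z)$. Some power $\sigma^m$ is trivial on $k_1$. It defines a dominant rational map $\psi:Z\to Z$ lying above $\varphi^m$. ∎

*Proof of Theorem 1.* Choose the generic sequence so that $x_n=\pi(y_n)$ with $y_n\in Y(L)$. The class of $(y_n)$ is a generic point of $Y$, and it embeds $k(Y)$ in $M$ over $F$. Now apply Corollary 3.2. ∎

*Proof of Theorem 2.* Let $U\subset X$ be a dense open set, defined over $k$, above which $\pi$ is finite étale. Call $x\in\mathrm{Per}$ *bad* if $x\notin U$ or if $\pi^{-1}(x)$ is reducible over $L$. Let $\mathcal E$ be the Zariski closure of the bad points. The set of bad points is Galois-stable, so $\varphi$ permutes it by Lemma 2.1. Hence $\varphi$ permutes the components of $\mathcal E$. It remains to show that $\mathcal E\neq X$.

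Otherwise, take the $x_n$ to be bad. Let $P\in F[y]$ be the minimal polynomial of a generator of $k(Y)/F$. For large $n$ its specialization at $x_n$ is reducible over $L$. So $P$ has a proper monic factor over ${}^*L$. The coefficients of this factor are algebraic over $F$, so they lie in $M$. By Corollary 3.2, $P$ is reducible over the function field of a $\varphi$-isogeny. This contradicts $(\mathrm{PB}_\varphi)$. ∎

**Remark.** With the normalization of §2, the proofs work for any Galois extension $L\supset k(\mathrm{Per})$ of $k$ which is unramified at $v$ and has a single Frobenius element there. So one may adjoin the roots of unity of order prime to $q$, and the periodic points of all other lifts of the $q$-Frobenius at $v$.

## §4. Fractional powers: proof of Theorem 3.

We keep the assumption of Theorem 3 on $\xi$; it is preserved on enlarging $k$. For a finite place $v$ put
$$\nu_v=(\mathrm{ord}_v\xi_1,\dots,\mathrm{ord}_v\xi_r)\in\mathbb Z^r.$$
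The assumption says that the $\nu_v$ span $\mathbb Q^r$.

We embed $\mathrm{Gal}(k_\xi/k^c)$ in $\mathrm{Hom}(\mathbb Q^r/\mathbb Z^r,\mu_\infty)$ by sending $g$ to $m\mapsto g(\xi^m)/\xi^m$. Here $\xi^m=\prod\xi_i^{m_i}$, with any choice of the roots. Fix an isomorphism $\mathbf e:\mathbb Q/\mathbb Z\to\mu_\infty$. For $\nu\in\mathbb Z^r$ let $\tau_\nu$ be the homomorphism $m\mapsto\mathbf e(\langle m,\nu\rangle)$. The next lemma provides step (A).

**Lemma 4.1.** *Let $c_v$ be the number of roots of unity in $k_v$. Then $\tau_{c_v\nu_v}$ lies in $\mathrm{Gal}(k_\xi/k^c)$, and belongs to the decomposition group of every place above $v$.*

*Proof.* Let $D$ be such a decomposition group. By duality, it suffices to show that $\tau_{c_v\nu_v}$ kills each $m$ killed by $D$. Write $m=a/N$ with $a\in\mathbb Z^r$. Then $\xi^a$ has an $N$-th root in $k_v(\mu_\infty)$, so $T^N-\xi^a$ has abelian Galois group over $k_v$. By Schinzel's theorem on abelian binomials [S, Thm. 2], this forces $\xi^{c_va}$ to be an $N$-th power in $k_v$. Hence $c_v\langle m,\nu_v\rangle\in\mathbb Z$. ∎

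In particular there is $c\geq1$ such that the Galois group contains $\tau_\nu$ for all $\nu\in c\mathbb Z^r$. We obtain:

(4.1) *The set of $k$-conjugates of a determination of $\xi^s$ is stable under multiplication by $\mu_Q^r$, where $Q$ is the denominator of $cs$.*

From now on $x_n$ is a determination of $\xi^{s_n}$, where $|s_n|$ and the denominator of $s_n$ tend to infinity. A nonzero polynomial cannot vanish on a coset of $\mu_Q^r$ if $Q$ exceeds its degree. So by (4.1) the sequence $(x_n)$ is generic.

**Proposition 4.2.** *Let $\pi:Y\to\mathbb G_m^r$ be any cover over $k$. If $x_n\in\pi(Y(k_\xi))$ for all $n$, then $\pi$ is birational over $\bar k$ to an isogeny.*

*Proof.* We may assume that $Y$ is normal and $\pi$ is finite. We shall show, for each $v$ with $\nu_v\ne0$, that the branch divisor of $\pi$ is invariant under the one-parameter subgroup with cocharacter $\nu_v$. These subgroups generate $\mathbb G_m^r$, so the branch divisor will be empty. By purity $\pi$ is then étale, hence an isogeny.

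Fix such a $v$, of residue characteristic $p$. After a monomial change of coordinates and passage to a subsequence, we may write $x_n=(t_n,w_n)\in\mathbb G_m\times\mathbb G_m^{r-1}$, where $\nu_v$ is a multiple of $(1,0,\dots,0)$ and $|t_n|_v\to0$. The coordinates of $w_n$ are units above $v$. All constants below are independent of $n$, which is taken large.

*1. Expansions.* Substitute $t=u^l$ for a suitable $l\geq1$, and choose $u_n$ with $u_n^l=t_n$. By Puiseux's theorem we may describe the cover by an equation $f(u,w,y)=0$, with $f\in\mathcal O_k[u,w,y]$ monic in $y$, all of whose roots are power series $\sum_{i\ge0}a_iu^i$. Their coefficients lie in a finite Galois extension of $k(w)$, of degree $h$ say.

By Eisenstein's theorem there is a nonzero $\Delta\in\mathcal O_k[w]$ such that all the $\Delta^{i+1}a_i$ lie in the integral closure of $\mathcal O_k[w]$ in this extension. Extend the specialization $w\mapsto w_n$ to that ring. The resulting values $a_i(w_n)$ lie in a Galois extension of $k(w_n)$ of degree dividing $h$. By assumption there is $y_n\in k_\xi$ with $f(u_n,w_n,y_n)=0$.

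*2. Good places.* There are $\delta,\eta\in(0,1]$ such that $|\Delta(w_n)|\ge\delta$ at a proportion at least $\eta$ of the places above $v$, weighted by local degrees. We call these places *good*.

To see this, embed $\bar k$ in $\overline{k_v}$. Let $d=\deg\Delta$, and let $\omega$ be a primitive $Q$-th root of unity, with $Q>d$ as in (4.1). The differences between $1,\omega,\dots,\omega^d$ have absolute value at least $|p|_v$. For a conjugate $w'$ of $w_n$, consider the grid $w'\cdot\{1,\omega,\dots,\omega^d\}^{r-1}$. By Lagrange interpolation, it contains a point at which $|\Delta|_v$ is at least $|p|_v^{d(r-1)}$ times the Gauss norm of $\Delta$. By (4.1) these grids consist of conjugates of $w_n$ and cover them evenly. So we may take $\eta=(d+1)^{1-r}$.

*3. Resolvents.* Put $\tau=\tau_{c_v\nu_v}^{\,h}$. It fixes $w_n$, and $\tau u_n=\zeta u_n$ for a root of unity $\zeta$ whose order $N$ tends to infinity with $n$. Define
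$$z_i=\frac1N\sum_{j=0}^{N-1}\zeta^{-ij}\,\tau^jy_n\qquad(0\le i<N).$$

Consider a good place, extended to $\bar k$. There $|a_i(w_n)|\le\delta^{-i-1}$ and $|u_n|\le\delta^2/2$. So the series of step 1 converge at $(u_n,w_n)$, and $y_n$ is the sum of one of them. By Lemma 4.1, $\tau_{c_v\nu_v}$ extends to an isometry of $\bar k$ for this place. The $h$-th power of this extension fixes all the $a_i(w_n)$. Hence
$$\tau^jy_n=\sum_{m\geq0}a_m(w_n)\zeta^{jm}u_n^m,\qquad z_i=\sum_{m\equiv i\ (N)}a_m(w_n)u_n^m.$$
In particular
$$|z_i|\le\delta^{-1}|u_n|^{i/2}\quad\text{at every good place.}\tag{4.2}$$

At the other places we use only that $\tau^jy_n$ is a root of the monic polynomial $f(\zeta^ju_n,w_n,y)$. Their total contribution to the normalized sum of the $\log|z_i|$ is at most $\log N+C_1|s_n|$, the first term coming from the factor $1/N$. If $z_i\neq0$, the product formula and (4.2) give
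$$0\le\log N+C_2|s_n|-C_3\,i\,|s_n|,\qquad C_3>0.$$
Therefore $P(T)=\sum_iz_iT^i$ has degree $O(\log N)$.

*4. Conclusion.* By Fourier inversion, $P(\zeta^j)=\tau^jy_n$ for $0\le j<N$. So the polynomial $f(Tu_n,w_n,P(T))$ has $N$ distinct zeros and degree $O(\log N)$. It thus vanishes identically.

Hence $f(u,w_n,y)$ has a root in $\bar k[u]$. As $f$ is monic in $y$, this root has degree at most $\deg_uf$. The existence of such a root is a constructible condition on $w$, and the $w_n$ are Zariski-dense. So $f$ has a root in $\overline{k(w)}[u]$.

It follows that $\bar k(Y)$ embeds in $\overline{k(w)}(t^{1/l})$ over $\bar k(t,w)$. As an extension of $\bar k(w)(t)$, this field is ramified only above $t=0,\infty$. So every branch divisor of $\pi$ has the form $\mathbb G_m\times D$, as required. ∎

*Proof of Theorem 3.* If the theorem is false, there is a sequence $(x_n)$ as above whose fibers are reducible over $k_\xi$. Let $F=k(\mathbb G_m^r)$, and let $P\in F[y]$ be the minimal polynomial of a generator of $k(Y)/F$. As in the proof of Theorem 2, $P$ becomes reducible over a finite extension $k_1(Y')$ of $F$ contained in the ultrapower of $k_\xi$. Here $Y'\to\mathbb G_m^r$ is a cover over a number field $k_1\subset k_\xi$, and infinitely many $x_n$ lift to $Y'(k_\xi)$.

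By Proposition 4.2, applied over $k_1$, the cover $Y'$ is birational to an isogeny. It is therefore a factor of some multiplication map $[m]$. Then $[m]^*Y$ is reducible, contrary to (PB). ∎
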